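\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}(2,\R)}
\newcommand{\SO}{\operatorname{SO}(2,\R)}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ann}{\operatorname{Ann}(B^\R)}
\newcommand{\Anny}{\operatorname{Ann}(B^\R_y)}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}

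\begin{document}
\title[The central Oseledets subbundle]{The central Oseledets subbundle of the Hodge bundle is in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relative position of the central Oseledets subbundle of the Kontsevich--Zorich cocycle and the kernel of the second fundamental form of the Hodge bundle, for every ergodic $\SL$-invariant probability measure and with no invariance assumption on either subbundle. We deduce this from a more general fact: the central subbundle meets every smooth subbundle in the smallest dimension which the algebraic hull permits. The results also hold almost everywhere on every $\SL$-orbit, and for flow-invariant measures of large dimension along horocycles. Families of cyclic covers show the limits of these statements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

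\section{Introduction}

The curves $w^6=(z-z_1)\cdots(z-z_6)$, with the Abelian differentials $(z-z_1)\,dz/w^3$, form an $\SL$-invariant locus $\mathcal Z$ in genus ten. The real cohomology of a typical surface in $\mathcal Z$ contains two natural subspaces of dimension $12$. The first is the central Oseledets subspace $E_0$, made of the classes whose Hodge norm grows subexponentially along the Teichm\"uller geodesic, in the future and in the past. The second is the kernel $\Ann$ of the second fundamental form, made of the classes whose Hodge products with all other classes are stationary to first order. Forni, Matheus and Zorich \cite{FMZ1,FMZ2} discovered that the two subspaces differ. We will see that they are as far apart as they can be: they share only the $8$-dimensional subspace on which the monodromy is bounded.

For an arbitrary ergodic $\SL$-invariant measure, the main theorem of \cite{FMZ1} (Theorem~3 there) compares the two subbundles under invariance assumptions. If $\Ann$ is invariant under the Teichm\"uller flow, it is contained in $E_0$. An $\SL$-invariant subbundle of $E_0$ is contained in $\Ann$. The largest such subbundle, the \emph{Forni subspace} $F$, was later shown to be flat by Avila, Eskin and M\"oller \cite{AEM}. Filip \cite{Fi2} computed $\dim E_0$ from the monodromy and proved that $\dim E_0\le\dim\Ann$, and Eskin, Filip and Wright \cite{EFW} computed the algebraic hull of the cocycle. These results leave open how $E_0$ and $\Ann$ meet when the invariance assumptions fail, as they do on $\mathcal Z$.

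In this paper we answer that question in all cases. On every irreducible summand $V$ of the complex Hodge bundle, almost everywhere,
\begin{equation}\label{eq:main}
\dim\big(E_0\cap\Ann\cap V\big)=\max\{0,\ \dim(E_0\cap V)-\operatorname{codim}_V(\Ann\cap V)\}.
\end{equation}
In other words, the two subspaces either meet trivially or span $V$. The only exceptions are the exterior power representations of $\SU(n-1,1)$, for which we give a second explicit formula (Theorem~\ref{thm:formula} in \S\ref{ss:formula}). For instance, suppose that the monodromy on $V$ is $\SU(p,q)$, with $p\ge q$, and that the second fundamental form $V^{1,0}\to V^{0,1}$ has rank $r$. Then $E_0$, $\Ann$ and their intersection have dimensions
\begin{equation}\label{eq:pqr}
p-q,\qquad p+q-2r,\qquad \max\{0,\,p-q-2r\}
\end{equation}
in $V$. Thus the intersection can be larger than $F$. We also find that each of the two sufficient conditions of \cite{FMZ1} is necessary, and that the first one alone implies equality (Corollary~\ref{cor:iff}).

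The reason behind \eqref{eq:main} is that $E_0$ is in general position with respect to \emph{every} smooth subbundle, invariant or not (Theorem~\ref{thm:general} in \S\ref{ss:general}). The exceptional points lie in two sets, of positive Hausdorff codimension in unstable and in stable horocycles respectively. So the measure need not be $\SL$-invariant either. The formulas hold at almost every point of every $\SL$-orbit, and for all flow-invariant measures whose dimension along horocycles is close to one and which avoid finitely many invariant submanifolds.

Transversality of one Oseledets filtration to a \emph{parallel} subspace is well understood; see Forni \cite[Lemma~3]{Fo2}, Eskin--Mirzakhani \cite[Appendix~C]{EM}, Chaika--Eskin \cite{CE} and Bonatti--Eskin--Wilkinson \cite{BEW}. Our problem involves three subspaces: the stable one, the unstable one, and $\Ann$. Along a circle orbit the third is constant, but the first two vary together. Along a horocycle one of the first two is constant, but the third varies. We work along horocycles and replace the moving subspace by a Taylor polynomial, as Shah \cite{Sh} does for expanding curves in homogeneous spaces. A Taylor polynomial is a vector in a larger cocycle, which is irreducible by \cite{EFW}. A martingale argument, in the spirit of \cite{CE} and of Al-Saqban et al.\ \cite{AAEKMU}, then bounds the exceptional set.

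We test the conclusions on families of cyclic covers. Every triple $1\le r\le q<p$ occurs in \eqref{eq:pqr} (Theorem~\ref{thm:examples}), so the rank $r$ cannot be eliminated from the answer. We also disprove two natural strengthenings. The dimensions \eqref{eq:pqr} can fail for a flow-invariant measure of positive entropy, and they can fail in almost every direction on a particular surface.

The paper is organized as follows. In \S2 we fix notation and state the results that we use. In \S3 we estimate the growth of smooth families of tensors along horocycles. In \S4 we prove the general position theorem and apply it to the second fundamental form. The examples are in Appendix~\ref{app}.

\section{The Hodge bundle}

\subsection{The Kontsevich--Zorich cocycle}
Let $\mu$ be an ergodic $\SL$-invariant probability measure on a stratum of unit area Abelian differentials of genus $g$. By \cite{EM} it is the affine measure of an affine invariant manifold $\cM$. As is customary, we replace $\cM$ by a connected finite cover on which the Hodge bundle $H^1_\R$ is a true local system and the Zariski closure of the monodromy is connected. Let
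$$
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\bar u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},
$$
and let $\rho_\theta$ be the rotation by $\theta$. The orbits of $u_s$ and of $\bar u_s$ are the unstable and the stable horocycles.

For $y\in\cM$ and $h\in\SL$ we identify the fibers at $y$ and $hy$ by the Gauss--Manin connection, and we write $\|v\|_{hy}$ for the Hodge norm of the transported vector. By Forni's variational formulas (\cite{Fo1}, \cite[\S2]{FMZ1}),
\begin{equation}\label{eq:lip}
\|h\|^{-j}\,\|v\|_y\le\|v\|_{hy}\le\|h\|^{j}\,\|v\|_y\qquad\text{for }v\in\Lambda^jH^1_\R .
\end{equation}
The same bound holds in the dual of any invariant subbundle of $\Lambda^jH^1_\R$.

We denote symplectic orthogonals by $\dagger$. Let $T$ be the tautological plane and let $\cV=T^\dagger$. Both $E_0$ and $\Ann$ lie in $\cV$, so we work in $\cV$ from now on. Let $k$ be the number of positive Lyapunov exponents of $\mu$ on $\cV$, and let $\sigma_j$ be the sum of the $j$ largest exponents on $\cV$, with $\sigma_0=0$.

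\subsection{The algebraic hull}\label{ss:hull}
We will use the following five results.

\smallskip
\textbf{(A)} \emph{There is a Zariski connected semisimple real algebraic group $G\subset\operatorname{Sp}(2g-2,\R)$ such that $\cV$ has a smooth $\SL$-invariant $G$-structure, and the algebraic hull of the cocycle on $T\oplus\cV$ is $\SL\times G$.}

Indeed, by \cite[Theorems 1.1, 1.2 and \S4]{EFW} the hull is the stabilizer of $T$ in the Zariski closure of the monodromy. This closure is semisimple. It is the product of the symplectic group of the tangent space of $\cM$, projected to $H^1_\R$, and of a group acting on the complement.

We write $G_y$ for the copy of $G$ acting on $\cV_y$, and $\mathfrak g_y$ for its Lie algebra. A \emph{block} is an $\SL$-invariant subbundle of $\cV_\C$ on which $G$ acts irreducibly. When we intersect a real subspace with a block, we complexify it first. A subspace $Z\subset\cV_y$ is \emph{admissible} if it is the fixed space $\cV_y^A$ of a maximal $\R$-split torus $A\subset G_y$. The admissible subspaces form one orbit of $G_y$. Their intersection is the Forni subspace $F_y$, the largest invariant subspace on which $G_y$ acts through a compact group.

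\smallskip
\textbf{(B)} \emph{Define a positive operator $\Sigma_t$ on $\cV_y$ by $(v,w)_{g_ty}=(\Sigma_tv,w)_y$. Then $\Sigma_t\in G_y$, and so $\log\Sigma_t\in\mathfrak g_y$.}

This follows from the theorem of the fixed part \cite{Fi1}. The Hodge star operators at $y$ and at $g_ty$ agree on monodromy invariant tensors. Hence $*_y^{-1}*_{g_ty}$ lies in the Zariski closure of the monodromy, and it preserves $T$.

\smallskip
\textbf{(C)} (Filip \cite[Theorem 1.1 and \S3.1]{Fi2}) \emph{The number $2g-2-2k$ of zero exponents of $\mu$ is the dimension of the admissible subspaces.}

\smallskip
\textbf{(D)} (Filip \cite[Theorems 1.1 and 1.2]{Fi2}) \emph{Let $V$ be a block on which $G$ has noncompact image, with $V^A\ne0$. Then $V=U\otimes V_0$, where the compact factors act on $U$ and a single noncompact factor acts on $V_0$. Up to isogeny and duality, the latter action is that of $\SU(p,q)$ on $\C^{p+q}$ with $p>q$, of $\operatorname{SO}^*(2n)$ on $\C^{2n}$ with $n\ge3$ odd, or of $\SU(n-1,1)$ on $\Lambda^j\C^n$ with $2\le j\le n-2$.}

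In the last case we call $V$ an \emph{exterior block}.

\smallskip
\textbf{(E)} (Al-Saqban et al.\ \cite[Theorem 2.1]{AAEKMU}) \emph{For $\eps>0$ there is $\eps'>0$ with the following property. If $\cO\subset\cM$ is open and $\mu(\cO)>1-\eps'$, then there are $\delta_1>0$ and a finite union $\cN$ of proper affine invariant submanifolds such that, for every $x\notin\cN$, the set of $s\in[0,1]$ with
$$
\limsup_{t\to+\infty}\ \frac1t\,\big|\{t'\in[0,t]: g_{t'}u_sx\notin\cO\}\big|>2\eps
$$
has Hausdorff dimension at most $1-\delta_1$.}

The cited theorem concerns Birkhoff averages of bounded continuous functions, before passing to a cover. One applies it to a function of integral less than $\eps$ which dominates the indicator of the image of $\cM\setminus\cO$.

\subsection{Regular points}
For any $y\in\cM$, let $E^-(y)$ and $E^+(y)$ be the subspaces of $\cV_y$ on which $\|\cdot\|_{g_ty}$ decays exponentially as $t\to+\infty$ and as $t\to-\infty$ respectively. Let
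$$
E_0(y)=\Big\{v\in\cV_y:\ \limsup_{|t|\to\infty}\tfrac1{|t|}\log\|v\|_{g_ty}\le0\Big\}.
$$
The space $E^-$ is parallel along orbits of the lower triangular group, $E^+$ is parallel along orbits of the upper triangular group, and $E^-(y)=E^+(\rho_{\pi/2}\,y)$. When $E^\pm(y)$ has dimension $k$, we write $e_\pm(y)$ for a generator of $\Lambda^kE^\pm(y)$.

We call $y$ \emph{regular} if $(2|t|)^{-1}\log\Sigma_t$ has limits $X_+$ and $X_-$ as $t\to+\infty$ and $t\to-\infty$. By the deterministic part of the Oseledets theorem, it is enough that the eigenvalues converge. Moreover, the forward growth rate of a vector or tensor is then the largest eigenvalue of $X_+$ which occurs in it, and likewise backward (see \cite{GM} and \cite[Theorem 1.2]{CE}). For any flow-invariant probability measure, almost every point is regular and $E_0$ is the central Oseledets subbundle.

Recall that at $y=(S,\omega)$ the second fundamental form is
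$$
B_y(\alpha,\beta)=\frac i2\int_S\frac{\alpha\beta}{\omega}\,\bar\omega,\qquad\alpha,\beta\in H^{1,0}(S).
$$
Taking real parts identifies $H^{1,0}(S)$ with $H^1(S,\R)$ and turns $B_y$ into a form $B^\R_y$, whose kernel is $\Anny$. Put $Y_y=\frac12\frac{d}{dt}\Sigma_t\big|_{t=0}\in\mathfrak g_y$.

\begin{lemma}\label{lem:adm}
For every $y$ we have $\Anny=\ker Y_y$, and this space contains an admissible subspace. If $y$ is regular, then $E_0(y)=(E^+(y)+E^-(y))^\dagger$, this space contains an admissible subspace, and $\dim E^\pm(y)\le k$.
\end{lemma}

\begin{proof}
The first variational formula \cite[Lemma 2.6]{FMZ1} reads $(Y_yv,w)_y=-\operatorname{Re}B^\R_y(v,w)$. Since $B_y$ is complex bilinear, $B^\R_y$ and its real part have the same kernel. The operator $Y_y$ is symmetric, hence tangent to a maximal split torus $A$, and so $\cV^A_y\subset\ker Y_y$.

Let $y$ be regular. By (B), the symmetric operators $X_\pm$ lie in $\mathfrak g_y$, so their kernels also contain admissible subspaces. As they are infinitesimally symplectic, (C) shows that each has at most $k$ negative eigenvalues. The sum of the negative eigenspaces of $X_\pm$ is $E^\mp(y)$, and the sum of the nonpositive ones is $E^\mp(y)^\dagger$. This proves the formula for $E_0(y)$ and the bound on dimensions.

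Let $P_\pm\subset G_y$ be the parabolic subgroups which preserve the increasing filtrations defined by $X_\pm$. The intersection $P_+\cap P_-$ contains a maximal split torus $A$ of $G_y$, and the maximal split tori of $P_\pm$ are conjugate in $P_\pm$ \cite[\S20]{Bo}. One of them is tangent to $X_\pm$, and $P_\pm$ preserves $E^\mp(y)^\dagger$. Therefore $\cV_y^A\subset E^\mp(y)^\dagger$ for both signs.
\end{proof}

\section{Growth of smooth families along horocycles}

In this section $k\ge1$.

\subsection{Polynomial families}
The top exponent $\sigma_k$ of $\Lambda^k\cV$ is simple. We split $\Lambda^k\cV$ into irreducible real representations of $G$, and denote by $W$ the smooth $\SL$-invariant summand which carries $\sigma_k$. For $\mu$-almost all $y$ we have $e_+(y)\in W_y$, and after a rotation also $e_-(y)\in W_y$. For $\mu$-almost all $y$, moreover, $E_0(y)$ is admissible by Lemma~\ref{lem:adm} and (C). Since admissible subspaces are conjugate, we obtain the following for \emph{every} $y$ and every admissible $Z\subset\cV_y$:
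\begin{equation}\label{eq:W}
Z^\dagger=E\oplus E',\quad\text{with }\dim E=\dim E'=k\ \text{ and }\ \Lambda^kE,\ \Lambda^kE'\subset W_y .
\end{equation}

A \emph{polynomial family} at $y$ is a nonzero polynomial map $P:\R\to W_y^*$ of degree at most $k$. The next proof is Furstenberg's maximal mass argument (compare \cite[Appendix C]{EM}), applied to an enlarged cocycle.

\begin{lemma}\label{lem:poly}
For $\mu$-almost every $y$, every polynomial family $P$ at $y$ satisfies $P(s)\big(e_-(u_sy)\big)\ne0$ for Lebesgue almost every $s$.
\end{lemma}

\begin{proof}
Let $\SL$ act diagonally on $\widehat W=\Sym^k(\R^2)\otimes W$. The constant bundle $\R^2$ with the standard action is isomorphic to $T$. So by (A) the algebraic hull of $\widehat W$ is connected and irreducible.

Let $l(y)\subset\widehat W_y$ be the line spanned by $(0,1)^k\otimes e_-(y)$. It is equivariant under the lower triangular group, so $h^{-1}l(hy)\subset\widehat W_y$ depends only on the class of $h$ in the quotient of $\SL$ by that group, a circle. Let $\nu_y$ be the image of the rotation invariant probability measure on this circle; it is a measure on the projective space of $\widehat W_y$. The measure class of $\nu_y$ is equivariant. If $m$ is an $\SO$-bi-invariant probability measure on $\SL$ with positive density, then
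\begin{equation}\label{eq:stat}
\nu_y=\int h^{-1}\nu_{hy}\,dm(h).
\end{equation}

Let $d$ be the least dimension of a linear subspace of positive $\nu_y$-mass. By ergodicity it is constant almost everywhere. Two distinct subspaces of dimension $d$ meet in a null set. Hence the largest mass $f(y)$ of such a subspace is attained, on a finite collection $\mathcal L_y$ of subspaces. By \eqref{eq:stat} we have $f(y)\le\int f(hy)\,dm(h)$, and equality holds almost everywhere because $\mu$ is invariant. This forces $h\mathcal L_y\subset\mathcal L_{hy}$ for almost all $(h,y)$. The same inclusion for $(h^{-1},hy)$ gives equality. So the hull preserves $\mathcal L_y$. Being connected, it preserves each member of $\mathcal L_y$, and by irreducibility $d=\dim\widehat W$. Thus $\nu_y$ vanishes on all hyperplanes.

Finally, $u_s^{-1}l(u_sy)$ is spanned by $(-s,1)^k\otimes e_-(u_sy)$. A polynomial family $P$ defines a nonzero linear form on $\widehat W_y$ by $(-s,1)^k\otimes w\mapsto P(s)(w)$, and its kernel is $\nu_y$-null.
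\end{proof}

\subsection{Growth under subdivision}
For an interval $J=[s,s+e^{-2t}]$, a point $y$ and a curve $a$ with values in $W_y^*$, set
$$
y_J=g_tu_sy,\qquad [a]_{y,J}=\max_{s'\in J}\|a(s')\|_{y_J}.
$$
Let $\iota_K$ be the increasing affine map which takes $[0,1]$ onto $K$. For any two intervals $J$ and $K$,
\begin{equation}\label{eq:scale}
(y_K)_J=y_{\iota_K(J)},\qquad[a\circ\iota_K]_{y_K,J}=[a]_{y,\iota_K(J)}.
\end{equation}
Let $\cD_n(I)$ be the subdivision of $I$ into $2^n$ equal intervals, and let $\tau=\frac12\log2$. There is a constant $C\ge2g$ such that, for all polynomial families $P$,
\begin{equation}\label{eq:C}
\big|\log[P]_{y,J}-\log[P]_{y,I}\big|\le Cn\tau\qquad\text{if }J\in\cD_n(I).
\end{equation}
By \eqref{eq:scale} and induction it suffices to check this for $n=1$ and $I=[0,1]$. That case follows from \eqref{eq:lip}, because the maximum of a polynomial of degree at most $k$ on $[0,1]$ is at most a constant times its maximum on either half.

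For $\ell\ge1$ define
$$
\Psi_\ell(y)=\frac1{\ell\tau}\,\min_{I,P}\Big(2^{-\ell}\sum_{J\in\cD_\ell(I)}\log[P]_{y,J}-\log[P]_{y,I}\Big).
$$
Here $I$ runs over the intervals which contain $0$ and have length between $1$ and $2$, and $P$ runs over the polynomial families at $y$. Up to scaling of $P$ these range over a compact set. So $\Psi_\ell$ is continuous, and $|\Psi_\ell|\le C$.

\begin{lemma}\label{lem:Psi}
For $\mu$-almost every $y$ we have $\liminf_{\ell\to\infty}\Psi_\ell(y)\ge\sigma_k$.
\end{lemma}

\begin{proof}
Take $y$ as in Lemma~\ref{lem:poly}, and such that $u_sy$ is Oseledets generic for almost all $s$. Let $I_\ell$ and $P_\ell$ attain the minimum, with $[P_\ell]_{y,I_\ell}=1$. Along a subsequence which realizes the lower limit, we may assume that $I_\ell\to I$ and $P_\ell\to P\ne0$.

For almost every $s\in I$, the vector $e=e_-(u_sy)$ satisfies $P(s)(e)\ne0$ and $\|e\|_{g_tu_sy}=\exp(-\sigma_kt+o(t))$. Let $J_\ell(s)\in\cD_\ell(I_\ell)$ contain $s$. By \eqref{eq:lip}, for a constant $c>0$,
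$$
[P_\ell]_{y,J_\ell(s)}\ \ge\ c\,\|P_\ell(s)\|_{g_{\ell\tau}u_sy}\ \ge\ c\,\frac{|P_\ell(s)(e)|}{\|e\|_{g_{\ell\tau}u_sy}} .
$$
So the functions $s\mapsto(\ell\tau)^{-1}\log[P_\ell]_{y,J_\ell(s)}$ have lower limit at least $\sigma_k$ almost everywhere on $I$. They are bounded by $C$ in absolute value, and their average over $I_\ell$ is $\Psi_\ell(y)$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Smooth families}

\begin{theorem}\label{thm:smooth}
There are $\delta>0$ and a finite union $\cN$ of proper affine invariant submanifolds of $\cM$ with the following property. Let $x\notin\cN$, let $I\subset\R$ be open, and let $a:I\to(\Lambda^k\cV_x)^*$ be a smooth map such that no $a(s)$ vanishes identically on $W_x$. Then, for all $s\in I$ outside a set of Hausdorff dimension at most $1-\delta$, if $u_sx$ is regular then
$$
\dim E^-(u_sx)=k\qquad\text{and}\qquad a(s)\big(e_-(u_sx)\big)\ne0 .
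$$
The same holds with $\bar u_s$, $E^+$, $e_+$ in place of $u_s$, $E^-$, $e_-$.
\end{theorem}

\begin{proof}
The last sentence follows from the rest after a rotation by $\pi/2$.

\emph{Choice of constants.} Fix $\eps>0$ with $9C\eps<\sigma_k-\sigma_{k-1}$, and note that $\sigma_k-\sigma_{k-1}\le1$. For an integer $\ell$ put $L=\ell\tau$. Let $\cO$ be the open set of points $y$ such that
$$
\Psi_\ell(y)>\sigma_k-\eps,\qquad\log\big\|g_L|_{\Lambda^j\cV_y}\big\|<(\sigma_j+\eps)L\quad\text{for }j=k-1,\,k .
$$
By Lemma~\ref{lem:Psi} and the Oseledets theorem, $\mu(\cO)\to1$ as $\ell\to\infty$. We fix $\ell$ so large that (E) applies, take $\cN$ and $\delta_1$ from (E), and set
$$
\delta=\min\{\delta_1,\ \eps^2/(36\,C^2L)\}.
$$

Cover $I$ by countably many compact intervals. By \eqref{eq:scale} it suffices to treat a map $a$ defined near $[0,1]$, and $s\in[0,1]$. Let $b(s)\ne0$ be the restriction of $a(s)$ to $W_x$. Write $\cD_n=\cD_n([0,1])$, discard the dyadic rationals, and let $J_n(s)\in\cD_n$ be the interval containing $s$. We study the step functions
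$$
f_n(s)=\log[b]_{x,J_n(s)} .
$$

\emph{Taylor approximation.} For $J\in\cD_n$, let $P_J$ be the Taylor polynomial of $b$ of degree $k$ at the left endpoint of $J$. On $J$ we have $\|b-P_J\|_x=O(2^{-n(k+1)})$, while $\|b\|_x$ is bounded below. Let $J'\subset J$ be a dyadic interval of level between $n$ and $n+\ell$. By \eqref{eq:lip}, the norms at $x$ and at $x_{J'}$ differ by a factor $O(2^{nk/2})$. Hence on $J$
$$
\|b-P_J\|_{x_{J'}}=O(2^{-n})\,\|b\|_{x_{J'}},
$$
and $\log[b]_{x,J'}=\log[P_J]_{x,J'}+o(1)$, uniformly as $n\to\infty$.

By \eqref{eq:C}, the increments $f_{n+1}-f_n$ are therefore uniformly bounded, and $|f_{n+\ell}-f_n|\le CL+o(1)$. Let $M_n(s)$ be the average of $f_{n+\ell}-f_n$ over $J_n(s)$. For $t\in[n\tau,(n+1)\tau]$, the map $s'\mapsto e^{2t}(s'-s)$ takes $J_n(s)$ to an interval which contains $0$ and has length between $1$ and $2$. So \eqref{eq:scale} gives
\begin{equation}\label{eq:drift}
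M_n(s)\ge L\,\Psi_\ell(g_tu_sx)-o(1)\qquad\text{for all }t\in[n\tau,(n+1)\tau].
\end{equation}

\emph{Large deviations.} Let $D_n=f_{n+\ell}-f_n-M_n$. There is $n_0$ such that $|D_n|\le3CL$ for $n\ge n_0$. When $n\ge n_0$ runs through a residue class modulo $\ell$, the $D_n$ are martingale differences. By Azuma's inequality, the sum of the first $m$ of them is less than $-\eps Lm$ on a set of measure at most $\exp(-\eps^2m/(18C^2))$. This set is a union of dyadic intervals of level $n_0+(m+1)\ell$, and $2^\ell=e^{2L}$. Thus the points which belong to infinitely many of these sets form a set of Hausdorff dimension at most $1-\eps^2/(36C^2L)$.

We remove this set for each residue class, and we also remove the exceptional set of (E). What we have removed has dimension at most $1-\delta$. Let $s$ be any remaining point. Then
$$
\liminf_{n\to\infty}\frac1n\sum_{m<n}D_m(s)\ge-\eps L,\qquad\sum_{m<n}\big(M_m(s)+D_m(s)\big)=\ell f_n(s)+O(1).
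$$
We average \eqref{eq:drift} over $t$ and use the definition of $\cO$. This yields
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac{f_n(s)}{n\tau}\ \ge\ (1-2\eps)(\sigma_k-\eps)-2C\eps-\eps\ \ge\ \sigma_k-6C\eps .
\end{equation}

\emph{Conclusion.} Suppose that $z=u_sx$ is regular, and let $\sigma_j(z)$ be the sum of its $j$ largest forward exponents on $\cV$. By submultiplicativity,
$$
\log\big\|g_t|_{\Lambda^j\cV_z}\big\|\le\frac1L\int_0^t\log\big\|g_L|_{\Lambda^j\cV_{g_{t'}z}}\big\|\,dt'+O(1).
$$
Together with \eqref{eq:lip} and the frequency of visits to $\cO$, this gives
\begin{equation}\label{eq:upper}
\sigma_j(z)\le\sigma_j+3C\eps\qquad\text{for }j=k-1,\,k .
\end{equation}
For $s'\in J_n(s)$ we have $\|a(s')-a(s)\|_x=O(e^{-2n\tau})$. The spectrum at $z$ is symmetric, so $\sigma_k(z)$ is also the top exponent on $(\Lambda^k\cV)^*$. Consequently
$$
e^{f_n(s)}\le O(1)\,\|a(s)\|_{g_{n\tau}z}+e^{(\sigma_k(z)-2+o(1))n\tau}.
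$$
By \eqref{eq:lower} and \eqref{eq:upper} the last term is negligible. So the forward exponent of $a(s)$ at $z$ is at least
$$
\sigma_k-6C\eps>\sigma_{k-1}+3C\eps\ge\sigma_{k-1}(z).
$$
In particular $\sigma_k(z)>\sigma_{k-1}(z)$, so there are at least $k$ positive forward exponents at $z$. By Lemma~\ref{lem:adm} there are exactly $k$, and $\dim E^-(z)=k$. A linear form on $\Lambda^k\cV$ which vanishes at $e_-(z)$ then has exponent at most $\sigma_{k-1}(z)$. Hence $a(s)(e_-(z))\ne0$.
\end{proof}

\section{The central Oseledets subbundle}

\subsection{General position}\label{ss:general}
Fix $\delta$ and $\cN$ as in Theorem~\ref{thm:smooth}; if $k=0$, take $\delta=1/2$ and $\cN=\emptyset$. They depend only on $\cM$. A Borel subset of $\cM$ is \emph{thin} if it meets every unstable horocycle in a set of Hausdorff dimension at most $1-\delta$, or if it meets every stable horocycle in such a set.

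\begin{theorem}\label{thm:general}
Let $R\subset\cV$ be a smooth subbundle or, more generally, the kernel of a smooth map from $\cV$ to another vector bundle over $\cM$. There are two thin sets $\cE^s$ and $\cE^u$ such that, at every regular point $y\notin\cN\cup\cE^s\cup\cE^u$, the subspace $E_0(y)$ is admissible and
$$
\dim\big(E_0(y)\cap R_y\big)=\min\{\dim(Z\cap R_y):\ Z\subset\cV_y\text{ admissible}\}.
$$
\end{theorem}

\begin{proof}
If $k=0$, the only admissible subspace is $\cV_y$ and Lemma~\ref{lem:adm} suffices. Let $k\ge1$. The space $R^\dagger$ is the image of the transposed bundle map. So we can cover $\cM$ by countably many open sets, on each of which $\cV$ and $W$ have smooth frames and $R^\dagger$ is spanned at every point by finitely many smooth sections $v_i$. On such a set consider the bilinear forms on $\Lambda^k\cV_y$ given by
$$
\Phi_y(e,e')=\psi\big(e\wedge e'\wedge v_{i_1}(y)\wedge\dots\wedge v_{i_l}(y)\big),
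$$
where $0\le l\le 2g-2-2k$ and $\psi$ is a coordinate on $\Lambda^{2k+l}\cV$. Let $w$ denote a member of the frame of $W$. There are countably many pairs $(\Phi,w)$.

Let $\cE^s$ be the set of regular points $y\notin\cN$ at which, for some $(\Phi,w)$, the implication
\begin{equation}\label{eq:first}
\Phi_y(\cdot,w)|_{W_y}\ne0\ \Longrightarrow\ \dim E^+(y)=k\ \text{ and }\ \Phi_y(e_+(y),w)\ne0
\end{equation}
fails. Along a stable horocycle, $\Phi(\cdot,w)$ is a smooth family of linear forms, and the hypothesis of \eqref{eq:first} is an open condition. So $\cE^s$ is thin by Theorem~\ref{thm:smooth}.

Let $\cE^u$ be the set of regular points $y\notin\cN$ with $\dim E^+(y)=k$ at which, for some $\Phi$, the implication
\begin{equation}\label{eq:second}
\Phi_y(e_+(y),\cdot)|_{W_y}\ne0\ \Longrightarrow\ \dim E^-(y)=k\ \text{ and }\ \Phi_y(e_+(y),e_-(y))\ne0
\end{equation}
fails. Along an unstable horocycle we may take $e_+$ constant, so that $\Phi(e_+,\cdot)$ is again a smooth family. Hence $\cE^u$ is thin as well.

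Now let $y$ be regular and outside $\cN\cup\cE^s\cup\cE^u$. Choose an admissible $Z$ which attains the minimum. Write $Z^\dagger=E\oplus E'$ as in \eqref{eq:W}, and choose $v_{i_1},\dots,v_{i_l}$ which form a basis of a complement to $Z^\dagger$ in $Z^\dagger+R_y^\dagger$. For a suitable $\psi$, the form $\Phi_y$ is nonzero on $W_y\times W_y$. Then \eqref{eq:first} applies for some $w$, and its conclusion gives the hypothesis of \eqref{eq:second}. We obtain
$$
e_+(y)\wedge e_-(y)\wedge v_{i_1}(y)\wedge\dots\wedge v_{i_l}(y)\ne0 .
$$
Thus $E^+(y)+E^-(y)$ has dimension $2k$, and $E_0(y)$ is admissible by Lemma~\ref{lem:adm} and (C). Moreover
$$
\dim\big(E_0(y)^\dagger+R_y^\dagger\big)\ge2k+l=\dim\big(Z^\dagger+R^\dagger_y\big).
$$
Taking symplectic orthogonals gives $\dim(E_0(y)\cap R_y)\le\dim(Z\cap R_y)$. The opposite inequality holds because $E_0(y)$ is admissible.
\end{proof}

We call a probability measure $\nu$ on $\cM$ \emph{thick} if it is carried by the regular points and vanishes on $\cN$ and on all thin sets. The conclusion of Theorem~\ref{thm:general} holds almost everywhere for every thick measure. The following measures are thick.
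\begin{enumerate}
\item The measure $\mu$, by Fubini's theorem.
\item Any measure in the Haar class of an orbit $\SL\,x$ with $x\notin\cN$. Here almost every point is regular by \cite[Theorem 1.2]{CE}. This covers every translation surface $x$, if $\cM$ is taken to be its orbit closure.
\item Any flow-invariant measure which vanishes on $\cN$ and whose conditional measures on stable and on unstable horocycles have lower Hausdorff dimension greater than $1-\delta$.
\end{enumerate}
On a Teichm\"uller curve $\cN$ is empty, and the dimensions in (3) are half the entropy of an ergodic measure \cite{Le}. So there every ergodic flow-invariant measure of entropy greater than $2-2\delta$ is thick.

\begin{corollary}\label{cor:smooth}
Let $R\subset\cV$ be a smooth subbundle and let $\nu$ be thick. At $\nu$-almost every point where $R_y\subset E_0(y)$, we have $R_y\subset F_y\subset\Anny$.
\end{corollary}

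\begin{proof}
By Theorem~\ref{thm:general}, such an $R_y$ lies in every admissible subspace. Now apply Lemma~\ref{lem:adm}.
\end{proof}

Thus smoothness can replace $\SL$-invariance in the second assertion of \cite[Theorem 3]{FMZ1}. This is a weaker assumption, since invariant subbundles are real-analytic \cite{Fi1}.

\subsection{The kernel of the second fundamental form}\label{ss:formula}

\begin{theorem}\label{thm:formula}
Let $\nu$ be $\mu$ or any other thick measure. At $\nu$-almost every $y$, formula \eqref{eq:main} holds for every block $V$, with one exception. If $V=U\otimes\Lambda^j\C^n$ is an exterior block which is not contained in $\Anny$, then
$$
\dim\big(E_0\cap\Ann\cap V\big)=\dim U\cdot\left[\binom{n-4}{j}+\binom{n-4}{j-4}\right].
$$
The complexification of $E_0\cap\Ann$ is the direct sum of these intersections, over any decomposition of $\cV_\C$ into blocks.
\end{theorem}

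\begin{proof}
Apply Theorem~\ref{thm:general} to $R=\ker Y=\Ann$. Fix a point $y$ where it holds, and write $E_0(y)=\cV_y^A$ and $Y=Y_y$. Both $A$ and $Y$ preserve every block, which gives the last assertion.

For a block $V$ and $\gamma\in G_y(\C)$, let $d_V(\gamma)=\dim(\gamma V^A\cap\ker Y)$. This function takes its minimum on a nonempty Zariski open set. Since $G_y$ is connected and its real points are Zariski dense, one real $\gamma$ minimizes $d_V$ for all blocks of a given decomposition. By Theorem~\ref{thm:general}, the identity minimizes $\sum_Vd_V$ among real points. So it minimizes each $d_V$, and it remains to compute the generic value of $d_V$.

If $V^A=0$, if $G$ has compact image on $V$, or if $Y|_V=0$, then \eqref{eq:main} is clear. Otherwise $V=U\otimes V_0$ as in (D). The torus $A$ and the symmetric operator $Y$ act only through the noncompact factor. So we may replace $V$ by $V_0$, which divides all dimensions by $\dim U$.

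For $\SU(p,q)$, the complex group acts transitively on the subspaces of $V_0$ of a given dimension. For $\operatorname{SO}^*(2n)$ with $n$ odd, $V_0^A$ is a plane which is nondegenerate for the invariant quadratic form, and such planes form an open orbit of $\operatorname{SO}(2n,\C)$. In both cases $\gamma V_0^A$ is a generic subspace of its dimension, and \eqref{eq:main} follows.

Finally, let $V_0=\Lambda^j\C^n$. The group $\SU(n-1,1)$ has real rank one. So, up to a scalar, $Y$ acts on $\C^n$ as a conjugate of $\operatorname{diag}(1,-1,0,\dots,0)$, and $\gamma V_0^A$ is the kernel on $\Lambda^j\C^n$ of a generic conjugate $X$ of the same matrix. Then $\C^n=K\oplus K'$, where $K=\im X\oplus\im Y$ has dimension four and $K'=\ker X\cap\ker Y$. We have
$$
\Lambda^j\C^n=\bigoplus_{i=0}^4\Lambda^iK\otimes\Lambda^{j-i}K' .
$$
Both $X$ and $Y$ vanish on $\Lambda^0K$ and on $\Lambda^4K$. They have no common kernel on $K$, nor on $\Lambda^3K\simeq K^*$. On $\Lambda^2K$, the kernel of $X$ is spanned by the Pl\"ucker vectors of the planes $\im X$ and $\ker X\cap K$, and similarly for $Y$. The two planes attached to $X$ are generic in $K$, so these four vectors are independent. Thus the common kernel in $\Lambda^j\C^n$ is $\Lambda^jK'\oplus(\Lambda^4K\otimes\Lambda^{j-4}K')$.
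\end{proof}

Consider a block with group $\SU(p,q)$ in its standard representation. On it, $Y$ is, up to a scalar, the sum of the second fundamental form $V^{1,0}\to V^{0,1}$ and its adjoint. So $Y$ has rank $2r$, and we obtain \eqref{eq:pqr}.

\begin{remark}
On the locus $\mathcal Z$, the zero exponents come from the $8$-dimensional Forni subspace and from two conjugate eigenspaces with $(p,q,r)=(3,1,1)$; see \cite[Appendix B]{FMZ1}. The monodromy on these eigenspaces is a lattice \cite{DM}, so \eqref{eq:pqr} applies. Hence $E_0\cap\Ann=F$ almost everywhere, as stated in the introduction.
\end{remark}

\subsection{Criteria for inclusion and equality}
We return to the setting of \cite[Theorem 3]{FMZ1}.

\begin{corollary}\label{cor:iff}
Let $V\subset H^1_\R$ be an $\SL$-invariant subbundle. The following are equivalent:
\begin{enumerate}
\item[(a)] $E_0\cap V\subset\Ann$ on a set of positive $\mu$-measure;
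\item[(b)] $E_0\cap V=F\cap V$ almost everywhere;
\item[(c)] $E_0\cap V$ is almost everywhere $\SL$-invariant.
\end{enumerate}
The following are also equivalent, and they imply \textup{(a)--(c)}:
\begin{enumerate}
\item[(d)] $\Ann\cap V\subset E_0$ on a set of positive $\mu$-measure;
\item[(e)] $\Ann\cap V=F\cap V$ almost everywhere;
\item[(f)] $\Ann\cap V$ is almost everywhere flow-invariant;
\item[(g)] $\Ann\cap V=E_0\cap V$ almost everywhere.
\end{enumerate}
\end{corollary}

\begin{proof}
By (A) we may assume that $V\subset\cV$, and then $V_\C$ is a sum of blocks. The implications (c)$\Rightarrow$(a) and (f)$\Rightarrow$(d) are proved in \cite[Lemma 4.1 and Theorem 3]{FMZ1}. The implications (b)$\Rightarrow$(c), (e)$\Rightarrow$(f) and (g)$\Rightarrow$(d) are immediate. For the others we apply Theorem~\ref{thm:general} to $R=\Ann\cap V$.

Assume (a). On a set of positive measure, $Z\cap V\subset\ker Y_y$ for all admissible $Z$. By irreducibility, $Y_y$ then vanishes on each block $V'\subset V_\C$ with $V'^A\ne0$. By analyticity $Y$ vanishes on $V'$ everywhere. So the cocycle is isometric on $V'$, whence $V'=V'^A$ and $V'\subset F_\C$. This proves (b).

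Assume (d). At some point $y$, the space $\Anny\cap V$ lies in all admissible subspaces, so it equals $F_y\cap V$. The inclusion $F\subset\Ann$ holds everywhere, and the rank of the analytic map $Y|_V$ is maximal almost everywhere. This proves (e).

Assume (e). Since $\Ann$ contains an admissible subspace, $Z\cap V=F\cap V$ for one admissible $Z$, hence for all. This proves (b) and (g).
\end{proof}

Our value of $\delta$ is not explicit, and Proposition~\ref{prop:entropy} below shows that some threshold is needed. We leave the following question open.

\begin{problem}
On a given Teichm\"uller curve, what is the supremum of the entropies of the ergodic flow-invariant measures for which the conclusion of Theorem~\ref{thm:general} fails?
\end{problem}

\appendix
\section{Cyclic covers with moving branch points}\label{app}

\subsection{The construction}\label{ss:constr}
Let $\zeta=e^{2\pi i/m}$. Take $n$ points $z_1,\dots,z_n$ in the plane. The first $r$ are \emph{moving}, $z_i=\lambda\zeta^{a_i}$, and the others are \emph{fixed}, $z_j=\zeta^{b_j}$. We assume that $1\le r<n$ and that all differences $b_j-a_i$ are distinct modulo $m$. The parameter $\lambda$ ranges over $\Delta=\{\lambda\in\C:\lambda^m\ne0,1\}$, and the points collide only one pair at a time. Given rational weights $t_i\in(0,1)$ with least common denominator $N$, consider the curves
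$$
S_\lambda:\quad w^N=\prod_{i=1}^n(z-z_i)^{Nt_i}.
$$

The function $v=z^m$ on $S_\lambda$ is branched only over $0,1,\infty,\lambda^m$. Take a component of the normalized fiber product of $S_\lambda$ with the elliptic curve $\eta^2=v(v-1)(v-\lambda^m)$, and pull back $dv/\eta$ to it. We get a cover of a flat torus which is branched only over points of order at most two. It generates an arithmetic Teichm\"uller curve, whose Teichm\"uller disk is the universal cover of $\Delta$. After a finite cover, the Hodge bundle of this curve contains $H^1(S_\lambda)$ as a flat subbundle, compatibly with the Hodge structure.

Let $V\subset H^1(S_\lambda,\C)$ be the eigenspace of the deck group which transforms like $dz/w$. The space $V^{1,0}$ and the conjugate of $V^{0,1}$ consist respectively of the forms
$$
\frac{P(z)\,dz}{w},\quad\deg P<p,\qquad\text{and}\qquad\frac{Q(z)\,w\,dz}{\prod_i(z-z_i)},\quad\deg Q<q,
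$$
where $p=\lceil\sum t_i\rceil-1$ and $q=\lceil\sum(1-t_i)\rceil-1$. The derivative of the first form with respect to $\lambda$ is the differential of the second kind $\sum_{i\le r}t_i\dot z_i(z-z_i)^{-1}P\,dz/w$. Computing its cup product with the second form by residues, we find that the second fundamental form is a nonzero multiple of
\begin{equation}\label{eq:KS}
(P,Q)\longmapsto\sum_{i\le r}\frac{\dot z_i\,P(z_i)\,Q(z_i)}{\prod_{j\ne i}(z_i-z_j)} .
\end{equation}

We recall some facts on the monodromy \cite{DM}. An arc joining two branch points $z_i$ and $z_j$ defines a vector $\gamma\in V$. The full twist about the arc acts by $c\mapsto c+\kappa\,(c,\gamma)\gamma$, where $\kappa\ne0$ and $(\cdot,\cdot)$ is now the flat Hermitian form of signature $(p,q)$. Its determinant is $e^{\pm2\pi i(t_i+t_j)}$. The vectors of the edges of an embedded tree with vertices $z_1,\dots,z_n$ span $V$, and those of adjacent edges are not orthogonal.

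Start with $|\lambda|<1$. We can rotate $\lambda$ through any angle, move it radially, and go around a collision value. In this way the monodromy of our family contains the twist about every spiral arc from a moving point to a fixed point in the annulus $|\lambda|\le|z|\le1$. Some of these arcs form an embedded spanning tree. An invariant subspace of $V$ is either orthogonal to the vectors of all its edges, or contains one of them and hence all of them. So the monodromy is irreducible on $V$.

\subsection{All ranks occur}

\begin{theorem}\label{thm:examples}
For all integers $1\le r\le q<p$ there is an arithmetic Teichm\"uller curve with a block on which the algebraic hull acts as $\SU(p,q)$ in its standard representation, and on which the second fundamental form has rank $r$ at every point. The dimensions \eqref{eq:pqr} are attained almost everywhere on this block.
\end{theorem}

\begin{proof}
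Take $n=p+q+1$, $a_i=i$, $b_j=rj$ and $m>rn$. Give the moving points a rational weight $\alpha$ and the fixed points the weight $1-\alpha$. Since $r<p$ and $n-r\ge p+1$, we can choose $\alpha$ so that $p<\sum t_i<p+1$. Then $V$ has signature $(p,q)$. Evaluation at $r$ distinct points is surjective on both spaces of polynomials, so \eqref{eq:KS} has rank $r$.

The twists of \S\ref{ss:constr} are now transvections. The proof of irreducibility therefore applies to their powers as well, and $V$ remains irreducible on every finite cover. As $\dim V\ge3$, it is a block. A split torus of $\operatorname{U}(p,q)$ has nonzero fixed vectors, so $V$ appears in (D). In that list, only the standard representation of a special unitary group or its dual, with $\dim U=1$, contains transvections.
\end{proof}

For $r<q$ these curves also give an affirmative answer to \cite[Problem~1]{FMZ1}: we have $\dim E_0<\dim\Ann$ on this block, and $\dim E_0\le\dim\Ann$ on all the others.

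\subsection{Exceptional measures and surfaces}

\begin{proposition}\label{prop:entropy}
Each Teichm\"uller curve constructed above with $r=1$ carries an ergodic flow-invariant measure of positive entropy for which $V\subset E_0$. For this measure, $E_0\cap\Ann\cap V$ has dimension $p+q-2$, which is larger than the value in \eqref{eq:pqr}.
\end{proposition}

\begin{proof}
The family $S_\lambda$ extends smoothly over $\lambda=0$, so the monodromy on $V$ has a nontrivial kernel. A nontrivial normal subgroup of a torsion-free Fuchsian lattice contains a Schottky group. The geodesic flow of this Schottky group has a compactly supported ergodic measure of positive entropy, and the cocycle on $V$ is bounded on its support. Its projection to the Teichm\"uller curve is the required measure.
\end{proof}

Chaika and Eskin \cite{CE} proved that the Lyapunov exponents take their typical values on every surface in almost every direction. The analogous statement for the relative position is false.

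\begin{proposition}
There are an arithmetic Teichm\"uller curve, a block $V$ with $(p,q,r)=(3,1,1)$ in the notation of \eqref{eq:pqr}, and a surface $x$ on the curve, such that $E_0\cap\Ann\cap V\ne0$ at $\rho_\theta x$ for almost all $\theta$. At almost every point of the curve this intersection is zero.
\end{proposition}

\begin{proof}
Take $m=12$, moving points $\lambda$ and $\lambda\zeta^{-1}$, fixed points $\zeta^{\pm2}$ and $\zeta^{\pm4}$, and all weights equal to $2/3$. Then $V$ has signature $(3,1)$ and \eqref{eq:KS} has rank one everywhere. An irreducible subgroup of $\operatorname{PU}(3,1)$ is Zariski dense unless it preserves a real hyperbolic $3$-space \cite{CG}. This alternative is excluded, because the twists are complex reflections of order three. So $V$ is a block with group $\SU(3,1)$, and the last assertion follows from \eqref{eq:pqr}.

Let $x$ lie over $\lambda_0=e^{\pi i/12}$. The map $z\mapsto1/z$ takes the branch points of $S_\lambda$ to those of $S_{\zeta/\lambda}$. The involution $\lambda\mapsto\zeta/\lambda$ of $\Delta$ fixes $\lambda_0$ and lifts to the half-turn of the Teichm\"uller disk about $x$. We thus obtain a linear involution $\varphi$ of $V_x$ which exchanges the Hodge norms at opposite points of the disk. At every $\rho_\theta x$ it exchanges $E^+\cap V$ with $E^-\cap V$, and it anticommutes with $Y$.

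The space $V_x$ is the first cohomology of a rank one local system on the sphere with six punctures. The map $z\mapsto1/z$ fixes no puncture. Since $3\cdot\frac23$ is an integer, the local system is pulled back from a local system on the quotient sphere with only three punctures. The cohomology of the latter has dimension one. So the eigenspaces of $\varphi$ have dimensions $1$ and $3$.

Let $\rho_\theta x$ be regular, as it is for almost all $\theta$. Then $\dim(E^+\cap V)\le1$, so the $\varphi$-invariant space $(E^++E^-)\cap V$ meets the larger eigenspace in dimension at most one. The same is true of $Y(V)$, because $Y$ exchanges the eigenspaces. Hence the sum of these two spaces has dimension at most three. Its orthogonal in $V$ for the flat Hermitian form is $E_0\cap\Ann\cap V$, which is therefore nonzero.
\end{proof}

\end{document}
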